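\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remarks}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\slice}[2]{#1\langle #2\rangle}

\title{One Uncoded Helper Forces Exponential Sub-Packetization for Near-Optimal Exact Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
High-rate Maximum Distance Separable (MDS) codes with linear exact repair can meet the cutset bound only if every node stores exponentially many symbols. The known remedy is to exceed the bound by a factor $1+\epsilon$, but the resulting codes still store a number of symbols that is exponential in $1/\epsilon$. In this paper, we show that this dependence is unavoidable as soon as \emph{a single node} helps by forwarding stored symbols. The code may be nonlinear, the alphabet is arbitrary, and all other helpers may send arbitrary functions of their contents. Even the distinguished node may add a few arbitrarily coded symbols. For an $(n,k,d)$ code with $r=d-k+1$, we determine the least sub-packetization, up to a constant factor in the exponent, in two cases: $(a)$ it is $2^{\Theta(\min\{k,1/\epsilon\})}$ when one node is uncoded and $r$ is fixed; $(b)$ it is $r^{\Theta(\min\{k/r,1/\epsilon\})}$, uniformly in $r$, for systematic-node repair when the parity nodes are uncoded. Our approach measures imperfect \emph{interference alignment} by a submodular function and rests on a monotone form of Razborov's theorem on submodular complexity measures. The case in which every node codes heavily remains open.
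\end{abstract}

\begin{IEEEkeywords}
Interference Alignment, Minimum Storage Regenerating (MSR) Codes, Repair Bandwidth, Sub-Packetization, Submodularity
\end{IEEEkeywords}

\section{Introduction}

An $(n,k)$ MDS code stores a file of $k\alpha$ symbols on $n$ nodes, $\alpha$ symbols each, so that any $k$ nodes determine the file. The number $\alpha$ is the \emph{sub-packetization}. Suppose that a failed node is rebuilt from $d$ helpers, and put $r=d-k+1$. The cutset bound of \cite{Dimakis} says that the total download $\gamma$ satisfies
\begin{align}
\label{eq-cutset}
\gamma \geq \frac{d\alpha}{r}.
\end{align}
Suh and Ramchandran \cite{SuhRamchandran} used interference alignment to attain (\ref{eq-cutset}) with \emph{exact} repair of every node when $d\geq 2k-1$, and their codes have $\alpha=r$. At high rates the bound is still attainable, but the price is steep: linear codes then need $\alpha\geq\exp(\Omega(k/r))$ \cite{AG}.

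A storage system has little reason to insist on equality in (\ref{eq-cutset}). Guruswami and Rawat \cite{GR} showed that
\begin{align}
\label{eq-near}
\gamma \leq (1+\epsilon)\frac{d\alpha}{r}
\end{align}
is possible with $\alpha=r^{\lceil 1/\epsilon\rceil}$, however long the code is. Their helpers do no computation, and simply forward some of their stored symbols. The exponential dependence on $k$ is thus traded for an exponential dependence on $1/\epsilon$.

One might hope that coding at the helpers removes this second exponential. A helper whose interference is slightly misaligned can correct the error with a few linear combinations of all of its symbols. Such corrections are cheap in bandwidth, but they destroy the invariant subspaces on which the exponential lower bounds depend. Hence the question: can coding at the helpers make near-optimal repair possible with small sub-packetization?

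This paper shows that \emph{it cannot, unless every node of the system codes}. Suppose that (\ref{eq-near}) holds and that one node helps by forwarding, on average, at most $(1+\epsilon)\alpha/r$ of its symbols. We prove that, for each fixed $r\geq2$ and large $\min\{k,1/\epsilon\}$,
\begin{align}
\label{eq-informal}
\alpha \geq 2^{\Omega(\min\{k,\,1/\epsilon\})}.
\end{align}
Nothing is assumed about the encoder, the decoder, the alphabet, or the other helpers. The construction of \cite{GR} matches (\ref{eq-informal}). So allowing arbitrary computation at all nodes but one improves the exponent by at most a constant factor. If the $r$ parity nodes forward $\alpha/r$ symbols each, we also obtain the optimal dependence on $r$. The precise statements are Theorems~\ref{theorem-parity} and~\ref{theorem-single}.

Here is the idea. The uncoded node associates with each failure $j$ a set $R_j$ of symbol positions. For each other node $i$, we define a submodular function $\mu_i$ that measures how badly a set of positions is aligned with respect to node $i$. The sets $R_j$, $j\neq i$, are well aligned, whereas $R_i$ is not. If $\alpha$ is small, then a few of the $R_j$ already predict $R_i$. The predictor may be an arbitrary Boolean function, and one would expect misalignment to grow exponentially as it is evaluated. We show that it grows only \emph{linearly}, provided the function is evaluated one Hamming weight at a time and the cost is amortized over all weights.

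We do not remove the assumption of one uncoded node. In particular, (\ref{eq-informal}) remains open for general linear codes.

\section{Connection to Related Work}

After \cite{SuhRamchandran}, exact repair at the cutset bound was obtained with $\alpha=r$ for all $d\geq2k-2$ \cite{RSK}, and asymptotically for all parameters \cite{CJMRS}. For $d=n-1$ there are codes with $\alpha=r^{\lceil n/r\rceil}$ in which every helper forwards stored symbols \cite{YeBarg}. Coding at the helpers reduces this to $r^{\lceil k/(r+1)\rceil}$ for systematic-node repair \cite{WTB}.

Exponential lower bounds are known for linear codes that meet (\ref{eq-cutset}) with equality. They were proved for uncoded helpers in \cite{TWB,BK}, and for general linear helpers by Alrabiah and Guruswami \cite{AG}, improving \cite{GTC}. These proofs start from the fact that equality forces perfect alignment.

Codes satisfying (\ref{eq-near}) were constructed in \cite{GR,RTGE,LLT}. Characterizing the tradeoff among bandwidth, sub-packetization and field size is Open Problem~9 of the monograph \cite{Survey}. On the converse side, \cite{RTGE} shows that $\alpha$ must grow roughly logarithmically with $n$ when each helper separately obeys a near-optimal bound. The recent bounds of \cite{LiuWu,Wu,ZLH} concern linear repair over a given finite field. We know of no earlier bound that is exponential in $1/\epsilon$ and allows arbitrary encoders and coded helpers.

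Several ingredients of our proof are borrowed. Razborov \cite{Razborov} proved that a submodular complexity measure which is at most one on $t$ variables \emph{and their negations} is $O(t)$ on every Boolean function; see \cite{Potechin} for a constructive analogue. We follow his plan of bounding the measure of a random function by induction and then writing a given function in terms of random ones. Negations are not available to us, and without them such measures can be exponentially large \cite{RPRC}. We get around this with slice functions, on which negations can be simulated monotonically, as observed by Berkowitz \cite{Berkowitz}. Lemma~\ref{lemma-slices} bounds the total cost of all slices with no polynomial loss, which is what gives the exponent $1/\epsilon$. We also use the entropy argument for conditioning on a random set of variables (see \cite{RT}) and conditionally independent copies as in \cite{ZY}. The reduction in Section~\ref{sec-single} is a robust, nonlinear counterpart of the reduction to constant repair subspaces in \cite{TWB}.

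\section{Approximate Interference Alignment for Storage Repair}
\label{sec-model}

\subsection{Model}

Let $\Sigma$ be a finite alphabet with at least two letters. An $(n,k)$ MDS code is a subset of $(\Sigma^\alpha)^n$ whose projection onto any $k$ nodes is a bijection onto $(\Sigma^\alpha)^k$. Let $W=(W_u)_u$ be a uniformly random codeword. The contents of any $k$ nodes are then independent and uniform. Unless stated otherwise, entropy is measured to base $|\Sigma|$, so $H(W_u)=\alpha$. For $K\subseteq[\alpha]:=\{1,\dots,\alpha\}$, let $W_u[K]$ denote the symbols of $W_u$ in the positions $K$.

We assume throughout that $r\geq2$ and $n=d+1=k+r$. A longer code that allows any $d$ helpers can be restricted to $d+1$ of its nodes, so our lower bounds apply to it as well.

To repair node $j$, each node $u\neq j$ sends a function $S_{u\to j}$ of $W_u$, and these messages determine $W_j$. Put $b(u,j)=H(S_{u\to j})$, which is at most the number of symbols sent. Node $j$ has \emph{$\epsilon$-optimal repair} if
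\begin{align*}
\sum_{u\neq j}b(u,j)\leq(1+\epsilon)\frac{d\alpha}{r}.
\end{align*}
Only the total is constrained, so some helpers may send all they have.

\begin{definition}[An Uncoded Node]
\label{def-uncoded}
Let $\delta\geq0$ and let $\cF$ be a set of nodes with $u\notin\cF$. Node $u$ is \emph{$\delta$-uncoded for $\cF$} if the following holds. For each $j\in\cF$, there are a set $R_{u,j}\subseteq[\alpha]$ and a function $T_{u,j}$ of $W_u$ such that $(W_u[R_{u,j}],T_{u,j})$ determines $S_{u\to j}$, and
\begin{align*}
\frac{1}{|\cF|}\sum_{j\in\cF}|R_{u,j}|\leq(1+\delta)\frac{\alpha}{r},
\qquad
\frac{1}{|\cF|}\sum_{j\in\cF}H(T_{u,j})\leq\delta\,\frac{\alpha}{r}.
\end{align*}
\end{definition}

A node that reads at most $(1+\delta)\alpha/r$ symbols on average is $\delta$-uncoded. The definition is wider than this, because $T_{u,j}$ may depend on the whole content of the node.

\subsection{Linear Codes with Two Parities}
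\label{sec-two}

To see the difficulty, consider systematic nodes $\mathbf{w}_1,\dots,\mathbf{w}_k$ and two parities $\sum_i\mathbf{w}_i$ and $\sum_i\mathbf{A}_i\mathbf{w}_i$. Suppose that both parities send the positions $R_j$, where $|R_j|=\alpha/2$, to repair node $j$. If both send the positions $K$, then the terms involving $\mathbf{w}_i$ span a space of dimension
\begin{align*}
|K|+2\mu_i(K),\qquad\text{where}\quad
\mu_i(K):=\tfrac12\,\mathsf{rank}\big(\mathbf{A}_i[K,K^c]\big).
\end{align*}
Here $\mathbf{A}_i[K,K^c]$ is the block with rows in $K$ and columns outside $K$. To cancel its interference during the repair of node $j$, helper $i$ must send $\alpha/2+2\mu_i(R_j)$ symbols. Near-optimal repair therefore makes $\mu_i(R_j)$ small on average over $i\neq j$.

On the other hand, the $\alpha$ combinations of $\mathbf{w}_i$ seen in the positions $R_i$ must be linearly independent, since they recover node $i$. Those in the positions $K\cap R_i$ are then independent too, and so
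\begin{align}
\label{eq-twoparity}
|K\cap R_i|\leq\tfrac12|K|+\mu_i(K)\qquad\text{for every }K.
\end{align}
In words, a well-aligned set cannot be positively correlated with $R_i$.

We would like to violate (\ref{eq-twoparity}) with a set $K$ built from the other $R_j$. There are two obstacles. First, $\mu_i$ may add up under unions and intersections, and a Boolean function of $t$ sets may require exponentially many such operations. Second, complements are not available: a block-triangular $\mathbf{A}_i$ can have $\mu_i(K)=0$ while $\mu_i(K^c)$ is large. Section~\ref{sec-framework} deals with both.

\subsection{Alignment without Linearity}

For general codes, we use the following consequences of the MDS property in place of rank computations.

\begin{lemma}
\label{lemma-local}
Fix a failed node $j$.
\begin{enumerate}
\item[$(a)$] The sum of $b(u,j)$ over any $r$ helpers is at least $\alpha$.
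\item[$(b)$] Let $\cU$ be a set of $r+1$ helpers, and let $Z$ be the contents of the $k-1$ nodes outside $\cU$, which include $j$. Write $S_{\cU\to j}=(S_{u\to j})_{u\in\cU}$. Then, for every $v\in\cU$,
\begin{align}
H(S_{\cU\to j}\mid Z)&\leq\sum_{u\in\cU}b(u,j)-\alpha,\label{eq-local1}\\
H(S_{\cU\to j}\mid S_{v\to j},Z)&\leq\sum_{u\in\cU\setminus\{v\}}b(u,j)-\alpha.\label{eq-local2}
\end{align}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $(a)$, condition on the contents of the other $k-1$ helpers. Then $W_j$ is still uniform, and the $r$ messages determine it. For $(b)$, let $Z'$ be $Z$ with $W_j$ omitted. Since $(S_{\cU\to j},Z')$ determines $W_j$,
\begin{align*}
\sum_{u\in\cU}b(u,j)\geq H(S_{\cU\to j}\mid Z')
=H(W_j\mid Z')+H(S_{\cU\to j}\mid Z)=\alpha+H(S_{\cU\to j}\mid Z).
\end{align*}
This is (\ref{eq-local1}). As $W_v$ is independent of $Z$, we have $H(S_{v\to j}\mid Z)=b(v,j)$. Subtracting this gives (\ref{eq-local2}).
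\end{IEEEproof}

\section{A Proposed Framework for Lower Bounds}
\label{sec-framework}

The framework has three components: (1) an abstraction of (\ref{eq-twoparity}) that makes no reference to codes; (2) a bound on the misalignment of slice functions; (3) an argument that predicts one repair set from the others. We write $\theta=1/r$ from now on.

\subsection{Alignment Systems}

A \emph{cost} on a finite set $\Omega$ is a function $\mu:2^\Omega\to[0,\infty)$ such that $\mu(\emptyset)=\mu(\Omega)=0$ and
\begin{align*}
\mu(K\cup K')+\mu(K\cap K')\leq\mu(K)+\mu(K')\qquad\text{for all }K,K'\subseteq\Omega.
\end{align*}

\begin{definition}[An Alignment System]
An \emph{alignment system} on $\Omega$ is a family $(R_i,\mu_i,\eta_i)_{i\in\cN}$, with $N:=|\cN|\geq2$, where $R_i\subseteq\Omega$, $\mu_i$ is a cost, $\eta_i$ is a real number, and
\begin{align}
\label{eq-system}
|K\cap R_i|\leq\theta|K|+\mu_i(K)+\eta_i\qquad\text{for all }K\subseteq\Omega.
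\end{align}
Its \emph{parameters} are the normalized averages
\begin{align*}
\rho=\frac1N\sum_i\frac{|R_i|}{|\Omega|},\qquad
\bar\mu=\frac{1}{N(N-1)}\sum_{i\neq j}\frac{\mu_i(R_j)}{|\Omega|},\qquad
\bar\eta=\frac1N\sum_i\frac{\eta_i}{|\Omega|}.
\end{align*}
\end{definition}

The codes of Section~\ref{sec-two} give systems with $\rho=\theta=\frac12$, $\bar\eta=0$ and $\bar\mu=O(\epsilon)$.

\subsection{The Cost of Slice Functions}

Given sets $R_1,\dots,R_t\subseteq\Omega$, let $x(\omega)\in\{0,1\}^t$ record which of them contain $\omega$, and let $|x|$ denote Hamming weight. For $A\subseteq\{0,1\}^t$ and $0\leq w\leq t$, define
\begin{align*}
\slice{A}{w}:=\big\{\omega:|x(\omega)|>w\big\}\;\cup\;\big\{\omega:|x(\omega)|=w,\ x(\omega)\in A\big\}.
\end{align*}
This set follows $A$ on the patterns of weight $w$, and is a threshold set elsewhere.

\begin{lemma}
\label{lemma-slices}
For every cost $\mu$ and every $A\subseteq\{0,1\}^t$,
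\begin{align*}
\sum_{w=0}^{t}\mu(\slice{A}{w})\leq4\sum_{j=1}^{t}\mu(R_j).
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{appen-slices}.
\end{IEEEproof}

\begin{remarks}
The right side involves neither the complements of the $R_j$ nor the complexity of $A$. The lemma therefore removes both obstacles of Section~\ref{sec-two}.
\end{remarks}

\subsection{Predicting One Repair Set from the Others}

A point of $\Omega$ carries only $\log|\Omega|$ units of information. Hence $O(r\log_r|\Omega|)$ randomly chosen repair sets predict a further one, say $R_i$. Let $A$ be the predictor, and add up (\ref{eq-system}) over the sets $\slice{A}{w}$. The threshold parts of these sets contribute the correlation of $R_i$ with the chosen sets. This cannot be very negative, because a large family of sets cannot be pairwise negatively correlated to any great extent. What remains is the advantage of the predictor, and Lemma~\ref{lemma-slices} bounds it from above. We obtain the following inequality.

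\begin{lemma}
\label{lemma-core}
In any alignment system, every integer $t$ with $0\leq t\leq(N-1)/4$ satisfies
\begin{align}
\label{eq-core}
\frac{\log_r|\Omega|}{t+1}\geq\frac{\rho}{4}+t\theta(\rho-\theta)-4t\bar\mu-(t+1)\bar\eta.
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{appen-core}.
\end{IEEEproof}

Since (\ref{eq-core}) is affine in the parameters, we need only control them on average.

\begin{lemma}
\label{lemma-size}
Let $0\leq\xi\leq\frac1{60}$. Suppose that a random alignment system, with $|\Omega|$ and $N$ fixed, satisfies
\begin{align}
\label{eq-xi}
\E\rho\geq(1-\xi)\theta,\qquad \E\bar\mu\leq\xi\theta^2,\qquad \E\bar\eta\leq\xi\theta^2.
\end{align}
Then, with the convention $1/0=\infty$,
\begin{align*}
\log_r|\Omega|\geq\min\left\{\frac{N}{40r},\ \frac{1}{1200\,\xi}\right\}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Let $s=\lfloor\min\{(N+3)/4,\ r/(60\xi)\}\rfloor$. Then $s\geq1$ and $s\geq\min\{N/4,\ r/(120\xi)\}$. Taking expectations in (\ref{eq-core}) with $t=s-1$ gives
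\begin{align*}
\frac{\log_r|\Omega|}{s}\geq\theta\left(\frac{1-\xi}{4}-6s\theta\xi\right)
\geq\theta\left(\frac15-\frac1{10}\right)=\frac{1}{10r}.
\end{align*}
\end{IEEEproof}

\subsection{Summary}

The framework applies most directly when $r$ nodes are uncoded. We may regard them as the parity nodes, and take $\Omega$ to be the set of all their symbol positions.

\begin{theorem}[Uncoded Parity Nodes]
\label{theorem-parity}
Consider any $(k+r,k)$ MDS code, linear or not. Suppose that the $k$ systematic nodes have $\epsilon$-optimal repair, and that every parity node is $\delta$-uncoded for them. Then
\begin{align*}
\log_r\alpha\geq\min\left\{\frac{k}{40r},\ \frac{1}{2400(\epsilon+r\delta)}\right\}-1.
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appen-parity}.
\end{IEEEproof}

\section{Examples}
\label{sec-examples}

The first example shows that Theorem~\ref{theorem-parity} is tight. The second shows that it covers codes whose repair reads almost all of the stored data.

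\subsection{A Matching Code}

This construction is not new. It is the systematic-repair form of the hypercube codes in \cite{WTB,GR}, and we include it for completeness.

Fix $m\geq1$, and index the $\alpha=r^m$ positions by $\omega\in\mathbb{Z}_r^m$. Give each systematic node $i$ a label $(c_i,v_i)\in[m]\times\mathbb{Z}_r$, using the $rm$ labels as evenly as possible. Put $R_i=\{\omega:\omega_{c_i}=v_i\}$. For $a\in\mathbb{Z}_r$, parity node $a$ stores
\begin{align}
\label{eq-code}
P_a(\omega)=\sum_{i=1}^{k}\lambda_{a,i}W_i(\omega)
+\kappa\,\mathbf{1}[a\neq0]\sum_{i:\,\omega\in R_i}W_i(\omega+a\mathbf{e}_{c_i}),
\end{align}
where $(\lambda_{a,i})$ is a Cauchy matrix and $\mathbf{e}_c$ is the $c$th unit vector. The MDS property says that finitely many polynomials in $\kappa$ do not vanish. It holds at $\kappa=0$, so it also holds at some $\kappa\neq0$ in a large enough finite field.

To repair node $j$, every parity sends the positions $R_j$. If node $i$ has a different label from $j$, then its interference involves only $W_i[R_j]$. Indeed, when $c_i\neq c_j$ the shift preserves $R_j$, and when $c_i=c_j$ the sets $R_i$ and $R_j$ are disjoint. Such a node sends $W_i[R_j]$. At most $(k-1)/(rm)$ other nodes share the label of $j$, and they send everything. After cancellation, parity $0$ yields $W_j[R_j]$, and parity $a\neq0$ then yields $W_j[R_j+a\mathbf{e}_{c_j}]$. These sets cover all positions.

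The download exceeds the cutset bound by at most $(k-1)\alpha/(rm)\leq\frac1m\cdot\frac{d\alpha}{r}$, and there is no excess when $rm\geq k$. Choosing $m=\lceil\min\{k/r,1/\epsilon\}\rceil$ and applying Theorem~\ref{theorem-parity}, we get the following.

\begin{corollary}
Among $(k+r,k)$ MDS codes with $\epsilon$-optimal systematic-node repair and $0$-uncoded parity nodes, the least sub-packetization is
\begin{align*}
r^{\Theta(\min\{k/r,\,1/\epsilon\})}
\end{align*}
whenever the minimum exceeds an absolute constant. The implied constants are absolute.
\end{corollary}

\subsection{A Code with Dense Corrections}

Add $\kappa'\sum_i g_{a,i}(\omega)\sigma_i$ to (\ref{eq-code}), where $\sigma_i=\sum_{\omega'}W_i(\omega')$ and the coefficients $g_{a,i}(\omega)$ are arbitrary. Each systematic helper now sends the one extra symbol $\sigma_i$, so $\epsilon$ grows by at most $r/\alpha$. The determinants needed for repair and for the MDS property are nonzero at $\kappa'=0$, and hence at some $\kappa'\neq0$ in a large enough field.

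Every systematic helper of this scheme reads its entire content, and for generic coefficients its interference is not perfectly aligned. Bounds on disk access and bounds based on invariant subspaces therefore do not apply to it. Theorem~\ref{theorem-parity} does.

\section{Generalization: A Single Uncoded Node}
\label{sec-single}

Now suppose that only one node, called node $0$, is uncoded. The other nodes have no preferred coordinates, so the set $\Omega$ used in Theorem~\ref{theorem-parity} is unavailable. Instead we transport the coordinates of node $0$ to $r$ other nodes.

Let $\cP$ be a set of $r$ other nodes, and fix the contents of the $k-1$ nodes outside $\cP\cup\{0\}$. The MDS property then gives a bijection between the contents of any $a\in\cP$ and the contents of node $0$. By (\ref{eq-local2}), this bijection nearly matches the repair messages of the two nodes, for a typical failure outside $\cP\cup\{0\}$. The same bijection serves all of these failures. So node $a$ is nearly uncoded in the transported coordinates, and we can build an alignment system on $\Omega=[\alpha]$.

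\begin{theorem}[One Uncoded Node]
\label{theorem-single}
Consider any $(k+r,k)$ MDS code, linear or not, in which every node has $\epsilon$-optimal repair. Suppose that some node is $\delta$-uncoded for the set of all other nodes. Then
\begin{align*}
\log_r\alpha\geq\min\left\{\frac{k-1}{40r},\ \frac{1}{3600(r^2\epsilon+r\delta)}\right\}-1.
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appen-single}.
\end{IEEEproof}

\begin{corollary}
Fix $r\geq2$ and let $n=k+r$ be a multiple of $r$. Among $(n,k)$ MDS codes with $\epsilon$-optimal repair of all nodes and at least one $\epsilon$-uncoded node, the least sub-packetization is $2^{\Theta(\min\{k,1/\epsilon\})}$ as $\min\{k,1/\epsilon\}\to\infty$.
\end{corollary}
\begin{IEEEproof}
The lower bound is Theorem~\ref{theorem-single}. For each integer $1\leq\tau<n/r$, there is an MDS code with $\alpha=r^\tau$ and $\frac1\tau$-optimal repair of all nodes, in which every helper forwards stored symbols \cite{GR,RTGE}. For $\tau=n/r$, there is such a code that meets the cutset bound \cite{YeBarg}. Take $\tau=\min\{n/r,\lceil1/\epsilon\rceil\}$. By averaging over the helpers, some node forwards at most $(1+\epsilon)\alpha/r$ symbols per failure on average.
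\end{IEEEproof}

\begin{remarks}
Relabeling the contents of a node by any bijection of $\Sigma^\alpha$ preserves the MDS property and the bandwidth. So it suffices that one node be $\delta$-uncoded after some relabeling. For a linear code, it suffices that the repair subspaces of one node be close to coordinate subspaces of dimension about $\alpha/r$ in \emph{some} basis.
\end{remarks}

\begin{remarks}
We do not claim that the dependence on $r$ in Theorem~\ref{theorem-single} is optimal, and we have not optimized the numerical constants.
\end{remarks}

\section{Conclusion}

We have shown that exact repair within a factor $1+\epsilon$ of the cutset bound requires sub-packetization exponential in $\min\{k,1/\epsilon\}$, for fixed $r$, whenever one node of the system is essentially uncoded. The bound holds for nonlinear codes over every alphabet, and known codes attain it up to the constant in the exponent. With uncoded parity nodes, the dependence on $r$ is determined as well.

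Our proof needs the repair messages of one node to be close to subsets of a common set of coordinates. General subspaces need not be predictable from one another in the way subsets are, and we do not know how to treat them. Any construction that beats the exponential dependence on $1/\epsilon$ must use coding in an essential way at every node.

\appendices

\section{Proof of Lemma~\ref{lemma-slices}}
\label{appen-slices}

\subsection{Random Sets}
For $0\leq s\leq t$, let $U$ be a uniformly random subset of $\{0,1\}^s$. Define $\slice{U}{w}$ using only $R_1,\dots,R_s$, and put
\begin{align*}
F_s:=\sum_{w=0}^{s}\E\,\mu(\slice{U}{w}).
\end{align*}
For $s=0$, the set $\slice{U}{0}$ is $\emptyset$ or $\Omega$, so $F_0=0$. We claim that
\begin{align}
\label{eq-recursion}
F_{s+1}\leq F_s+\mu(R_{s+1})\qquad(0\leq s<t).
\end{align}

Write $R=R_{s+1}$ and $C_w=\slice{U}{w}$ for $0\leq w\leq s$, and set $C_{-1}=\Omega$ and $C_{s+1}=\emptyset$. These sets decrease with $w$. For $0\leq w\leq s+1$, let
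\begin{align*}
D_w:=C_w\cup(C_{w-1}\cap R).
\end{align*}
The intersection of $C_w$ and $C_{w-1}\cap R$ is $C_w\cap R$. Submodularity therefore gives
\begin{align*}
\mu(D_w)\leq\mu(C_w)+\mu(C_{w-1}\cap R)-\mu(C_w\cap R).
\end{align*}
The last two terms telescope when we sum over $w$, and so
\begin{align}
\label{eq-telescope}
\sum_{w=0}^{s+1}\mu(D_w)\leq\sum_{w=0}^{s}\mu(C_w)+\mu(R).
\end{align}

We now identify the law of $D_w$. It agrees with $C_w$ outside $R$ and with $C_{w-1}$ inside $R$. Hence $D_w=\slice{(U\times\{0,1\})}{w}$ with respect to $R_1,\dots,R_{s+1}$. Deleting the last coordinate is injective on the patterns of weight $w$ in $\{0,1\}^{s+1}$. Thus $U\times\{0,1\}$ contains each such pattern independently with probability $\frac12$. For each fixed $w$, it follows that $D_w$ has the same law as $\slice{U'}{w}$, where $U'$ is a uniformly random subset of $\{0,1\}^{s+1}$.

The sets $D_w$ are dependent, but $F_{s+1}$ involves only their individual laws. Taking expectations in (\ref{eq-telescope}) proves (\ref{eq-recursion}). Consequently $F_t\leq\sum_j\mu(R_j)$.

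\subsection{Arbitrary Sets}
Fix $A\subseteq\{0,1\}^t$. Let $U$ be a uniformly random subset of $\{0,1\}^t$, and let $V$ agree with $U$ on $A$ and disagree with it everywhere else. Each of $U,V,U^c,V^c$ is uniformly distributed, and
\begin{align*}
A=(U\cap V)\cup(U^c\cap V^c).
\end{align*}
The map $A\mapsto\slice{A}{w}$ preserves unions and intersections. Since $\mu$ is submodular and nonnegative, the cost of a union or intersection of two sets is at most the sum of their costs. Hence
\begin{align*}
\mu(\slice{A}{w})\leq\mu(\slice{U}{w})+\mu(\slice{V}{w})+\mu(\slice{U^c}{w})+\mu(\slice{V^c}{w}).
\end{align*}
Summing over $w$ and taking expectations gives $\sum_w\mu(\slice{A}{w})\leq4F_t$, which proves the lemma.

\section{Proof of Lemma~\ref{lemma-core}}
\label{appen-core}

In this appendix, entropy is measured to base $r$. Let $\omega$ be uniform on $\Omega$.

\subsection{Fixed Indices}
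Fix distinct $j_1,\dots,j_t,i\in\cN$. Put $x_s=\mathbf{1}[\omega\in R_{j_s}]$, $x=(x_1,\dots,x_t)$ and $y=\mathbf{1}[\omega\in R_i]$. For each pattern $x$ that occurs, let $p(x)=\Pr(y=1\mid x)$. Let $A$ be the set of patterns with $p(x)>\theta$.

The point $\omega$ belongs to exactly $|x|+\mathbf{1}[x\in A]$ of the sets $\slice{A}{0},\dots,\slice{A}{t}$. Sum (\ref{eq-system}) over these sets, divide by $|\Omega|$, and apply Lemma~\ref{lemma-slices} to $\mu_i$. This gives
\begin{align}
\label{eq-summed}
\sum_{s=1}^{t}\E[(y-\theta)x_s]+\E(p(x)-\theta)^+
\leq\frac{4\sum_{s=1}^t\mu_i(R_{j_s})+(t+1)\eta_i}{|\Omega|},
\end{align}
where $z^+=\max\{z,0\}$.

The function $g(p)=p\log_r(1/p)+\theta p$ is concave on $[0,1]$, with $g(0)=0$, $g(\theta)\geq\theta$ and $g(1)=\theta$. Therefore $g(p)\geq\min\{p,\theta\}$, that is, $(p-\theta)^+\geq p-g(p)$. Since $\E[p(x)\log_r(1/p(x))]\leq H(y\mid x)$, we get
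\begin{align}
\label{eq-advantage}
\E(p(x)-\theta)^+\geq(1-\theta)\,\E y-H(y\mid x).
\end{align}

\subsection{Averaging over the Indices}
Now average over all choices of distinct $j_1,\dots,j_t,i$. The average of $\E y$ is $\rho$, and the right side of (\ref{eq-summed}) averages to $4t\bar\mu+(t+1)\bar\eta$.

Let $h_s$ be the average of $H(y\mid x_1,\dots,x_s)$. Then $h_0\geq h_1\geq\dots\geq h_t$. By symmetry and the chain rule, $h_0+\dots+h_t$ is the average of $H(x,y)$. This is at most $\log_r|\Omega|$, because $(x,y)$ is a function of $\omega$. Hence
\begin{align}
\label{eq-pinning}
h_t\leq\frac{\log_r|\Omega|}{t+1}.
\end{align}

Next let $\nu(\omega)$ be the number of $j\in\cN$ with $\omega\in R_j$, so that $\E\nu=N\rho$. The average of $\E[yx_s]$ equals
\begin{align*}
\frac{\E[\nu(\nu-1)]}{N(N-1)}\geq\frac{N^2\rho^2-N\rho}{N(N-1)}\geq\rho^2-\frac{\rho}{N-1}.
\end{align*}
Since $\rho(\rho-\theta)\geq\theta(\rho-\theta)$, the average of $\E[(y-\theta)x_s]$ is at least $\theta(\rho-\theta)-\rho/(N-1)$. Substituting this, (\ref{eq-advantage}) and (\ref{eq-pinning}) into the average of (\ref{eq-summed}) yields
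\begin{align*}
\frac{\log_r|\Omega|}{t+1}\geq\left(1-\theta-\frac{t}{N-1}\right)\rho+t\theta(\rho-\theta)-4t\bar\mu-(t+1)\bar\eta.
\end{align*}
The first bracket is at least $\frac14$, because $\theta\leq\frac12$ and $t\leq(N-1)/4$. This proves (\ref{eq-core}).

\section{Proof of Theorem~\ref{theorem-parity}}
\label{appen-parity}

The bound is trivial unless the minimum in the statement exceeds one. So we may assume that $k>40r$ and that $\xi:=2(\epsilon+r\delta)\leq\frac1{60}$. In particular, $d\leq2(k-1)$.

Let $\cN$ be the set of systematic nodes and $\cP$ the set of parity nodes. For $j\in\cN$, Lemma~\ref{lemma-local}$(a)$ gives $\sum_{a\in\cP}b(a,j)\geq\alpha$. Since $d-r=k-1$, it follows that
\begin{align}
\label{eq-meanb}
\frac{1}{k-1}\sum_{i\in\cN\setminus\{j\}}b(i,j)\leq\frac{(1+\epsilon)d\theta\alpha-\alpha}{k-1}\leq(1+2\epsilon)\theta\alpha.
\end{align}
Now replace each parity message $S_{a\to j}$ by $(W_a[R_{a,j}],T_{a,j})$. The result is again a repair scheme, so Lemma~\ref{lemma-local} applies to it.

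\subsection{The Alignment System}
Put $\Omega=\cP\times[\alpha]$, and for $j\in\cN$ let
\begin{align*}
R_j=\bigcup_{a\in\cP}\{a\}\times R_{a,j},\qquad \tau_j=\sum_{a\in\cP}H(T_{a,j}).
\end{align*}
The averages of $|R_j|$ and $\tau_j$ are at most $(1+\delta)\alpha$ and $\delta\alpha$, respectively. Write $W_\cP[K]$ for the parity symbols in the positions $K\subseteq\Omega$. For $i\in\cN$, define
\begin{align*}
f_i(K)=H\big(W_\cP[K]\mid W_{\cN\setminus\{i\}}\big),\qquad \mu_i(K)=f_i(K)-\theta|K|.
\end{align*}
The function $\mu_i$ is submodular, because $f_i$ is. Given $W_{\cN\setminus\{i\}}$, each parity node is uniform and determines the whole codeword. Thus $f_i(\Omega)=\alpha$. Also $f_i(K)\geq\theta|K|$, since some parity node holds at least $\theta|K|$ of the positions in $K$. So $\mu_i$ is a cost.

Given $W_{\cN\setminus\{i\}}$, the parity messages for node $i$ determine $W_i$. Hence $f_i(R_i)\geq\alpha-\tau_i$, and
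\begin{align*}
f_i(K)\geq f_i(K\cap R_i)\geq f_i(R_i)-|R_i\setminus K|\geq\alpha-\tau_i-|R_i|+|K\cap R_i|.
\end{align*}
This is (\ref{eq-system}) with $\eta_i=|R_i|+\tau_i-\alpha$.

\subsection{Its Parameters}
Recall that $|\Omega|=r\alpha$. The formula for $\eta_i$ gives $\bar\eta\leq2\delta\theta\leq\xi\theta^2$. Since $|R_i|\geq f_i(R_i)\geq\alpha-\tau_i$, we have $\rho\geq(1-\delta)\theta\geq(1-\xi)\theta$.

For $j\neq i$, inequality (\ref{eq-local1}) with $\cU=\cP\cup\{i\}$ gives $f_i(R_j)\leq|R_j|+\tau_j+b(i,j)-\alpha$. Using (\ref{eq-meanb}), we obtain
\begin{align*}
\bar\mu\leq\theta\big[(1-\theta)(1+\delta)+\delta+(1+2\epsilon)\theta-1\big]\leq\theta(2\delta+2\epsilon\theta)=\xi\theta^2.
\end{align*}
Thus (\ref{eq-xi}) holds. Lemma~\ref{lemma-size}, with $N=k$ and $\log_r|\Omega|=1+\log_r\alpha$, proves the theorem.

\section{Proof of Theorem~\ref{theorem-single}}
\label{appen-single}

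As before, we may assume that $k-1>40r$ and that $\xi:=3(r^2\epsilon+r\delta)\leq\frac1{60}$. Number the nodes $0,1,\dots,d$, with node $0$ being $\delta$-uncoded. Write $R_j=R_{0,j}$ and $\tau_j=H(T_{0,j})$.

\subsection{The Average Download}
Let $\beta$ be the average of $b(u,j)$ over distinct $u,j\in[d]$, and let $\beta_0$ be the average of $b(0,j)$ over $j\in[d]$. The bandwidth assumption and Lemma~\ref{lemma-local}$(a)$ give
\begin{align*}
(d-1)\beta+\beta_0\leq(1+\epsilon)d\theta\alpha,\qquad (r-1)\beta+\beta_0\geq\alpha.
\end{align*}
Subtract the second inequality from the first. Since $d-r=k-1\geq d/2$, we get
\begin{align}
\label{eq-beta}
\beta\leq(1+2\epsilon)\theta\alpha,\qquad\text{and hence}\qquad
\beta_0\geq\big(1-2(r-1)\epsilon\big)\theta\alpha.
\end{align}
Because $b(0,j)\leq|R_j|+\tau_j$, it follows that
\begin{align}
\label{eq-density}
\frac1d\sum_{j=1}^d|R_j|\geq\big(1-2(r-1)\epsilon-\delta\big)\theta\alpha\geq(1-\xi)\theta\alpha.
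\end{align}
From now on, replace $S_{0\to j}$ by $(W_0[R_j],T_{0,j})$. Lemma~\ref{lemma-local} and the bound $b(0,j)\leq|R_j|+\tau_j$ remain valid.

\subsection{Transporting the Coordinates}
Fix $\cP\subseteq[d]$ with $|\cP|=r$, and put $\cN=[d]\setminus\cP$, so that $N=k-1$. For $j\in\cN$, let
\begin{align*}
e_j=\sum_{a\in\cP}b(a,j)-\alpha.
\end{align*}
For each $a\in\cP$, choose $Z^{(a)}$ uniformly from $(\Sigma^\alpha)^{\cN}$, independently of one another and of $W$. Let $W^{(a)}$ be the unique codeword that equals $Z^{(a)}$ on $\cN$ and $W_a$ at node $a$. It is a uniformly random codeword, and node $a$ sends the same messages in $W^{(a)}$ as in $W$. Put $Y^{(a)}=W^{(a)}_0$. Given $Z^{(a)}$, the variables $Y^{(a)}$ and $W_a$ determine each other.

Let $j\in\cN$, and apply (\ref{eq-local2}) to $W^{(a)}$ with $\cU=\cP\cup\{0\}$. The choices $v=a$ and $v=0$ give, respectively,
\begin{align}
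H\big(Y^{(a)}[R_j]\mid S_{a\to j},Z^{(a)}\big)&\leq e_j-b(a,j)+|R_j|+\tau_j,\label{eq-forward}\\
H\big(S_{a\to j}\mid Y^{(a)}[R_j],Z^{(a)}\big)&\leq e_j+\tau_j.\label{eq-backward}
\end{align}
In (\ref{eq-backward}), the term $\tau_j$ pays for dropping the coded part of the message of node $0$ from the conditioning.

\subsection{The Alignment System}
Let $\Omega=[\alpha]$. For $i\in\cN$, let $Z_i$ consist of $W_0$, $W_{\cN\setminus\{i\}}$ and all the $Z^{(a)}$. Define
\begin{align*}
f_i(K)=H\big((Y^{(a)}[K])_{a\in\cP}\mid Z_i\big),\qquad \mu_i(K)=\theta\big(f_i(K)-|K|\big).
\end{align*}
The variable $Z_i$ reveals exactly $k-1$ nodes of $W$. Given $Z_i$, each $Y^{(a)}$ is therefore uniform, and it determines $W$ and all the other $Y^{(a')}$. Hence $f_i(K)\geq|K|$ and $f_i(\Omega)=\alpha$. As $f_i$ is submodular, $\mu_i$ is a cost.

Given $Z_i$, the messages $S_{\cP\to i}$ determine $W_i$, which is uniform. By (\ref{eq-backward}),
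\begin{align*}
\alpha\leq H(S_{\cP\to i}\mid Z_i)\leq f_i(R_i)+r(e_i+\tau_i).
\end{align*}
Each position of $\Omega$ accounts for $r$ symbols in $f_i$. Thus
\begin{align*}
f_i(K)\geq f_i(K\cap R_i)\geq f_i(R_i)-r|R_i\setminus K|
\geq\alpha-r\big(e_i+\tau_i+|R_i|\big)+r|K\cap R_i|.
\end{align*}
Dividing by $r$ gives (\ref{eq-system}) with
\begin{align}
\label{eq-eta}
\eta_i=e_i+\tau_i+|R_i|-\theta\alpha.
\end{align}

Next let $j\in\cN\setminus\{i\}$. Inequality (\ref{eq-local1}) for $W$, with $\cU=\cP\cup\{i\}$, gives $H(S_{\cP\to j}\mid Z_i)\leq e_j+b(i,j)$. Adding (\ref{eq-forward}) for all $a\in\cP$, and using $\sum_ab(a,j)=e_j+\alpha$, we obtain
\begin{align*}
f_i(R_j)\leq re_j+b(i,j)-\alpha+r\big(|R_j|+\tau_j\big).
\end{align*}
Therefore
\begin{align}
\label{eq-mu}
\mu_i(R_j)\leq e_j+\theta\big(b(i,j)-\alpha\big)+(1-\theta)|R_j|+\tau_j.
\end{align}

\subsection{Its Parameters}
Choose $\cP$ uniformly at random, and then choose distinct $i,j\in\cN$ uniformly. Both $(i,j)$ and $(a,j)$, for a uniform $a\in\cP$, are uniform pairs of distinct elements of $[d]$. By (\ref{eq-beta}) and Definition~\ref{def-uncoded},
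\begin{align*}
\E b(i,j)\leq(1+2\epsilon)\theta\alpha,\quad
\E e_j\leq2\epsilon\alpha,\quad
\E|R_j|\leq(1+\delta)\theta\alpha,\quad
\E\tau_j\leq\delta\theta\alpha.
\end{align*}
Substituting into (\ref{eq-eta}) and (\ref{eq-mu}) gives
\begin{align*}
\E\bar\eta&\leq2\epsilon+2\delta\theta,\\
\E\bar\mu&\leq2\epsilon+\theta\big((1+2\epsilon)\theta-1\big)+(1-\theta)(1+\delta)\theta+\delta\theta
\leq2(1+\theta^2)\epsilon+2\delta\theta.
\end{align*}
Both are at most $3(\epsilon+\delta\theta)=\xi\theta^2$. By (\ref{eq-density}), $\E\rho\geq(1-\xi)\theta$. Thus (\ref{eq-xi}) holds, and Lemma~\ref{lemma-size} with $N=k-1$ and $|\Omega|=\alpha$ proves the theorem.

\end{document}
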